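# Modified Kelvin equation and localised meniscus pinning in open pores of general cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study capillary condensation in a straight pore of length $H$, open at both ends, whose cross-section has any shape that a meniscus can span. Within macroscopic capillarity we prove that a sufficiently long pore passes directly from empty to filled at the undersaturation $\delta p_{cc}=\gamma(P\cos\theta/A-2\bar Z/H)$. Here $A$ and $P$ are the area and perimeter of the cross-section, and $\bar Z$ is the mean axial component of the normal to the pinned meniscus. This formula reproduces the known result for a slit and corrects the one reported for a circular cylinder. The scaling of the edge contact angle $\theta_e$ in those two geometries is, however, exceptional. When the contact line of the free meniscus has isolated, non-degenerate highest points, the rim acts on it only along short arcs. For partial wetting the arcs shrink as $H^{-1/2}$, and $\theta_e-\theta$ has a semi-elliptical profile of height $\propto H^{-1/2}$ rather than $H^{-1}$. For complete wetting they shrink as $H^{-1/5}$, and $\theta_e$ has a parabolic profile of height $\propto H^{-2/5}$ rather than $H^{-1/2}$. The Kelvin equation acquires terms of order $H^{-3}\ln H$ and $H^{-12/5}$, respectively. All amplitudes are determined.

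---

A vapour held in a long straight pore condenses at a pressure $p_{cc}$ below saturation. If the cross-section has area $A$ and perimeter $P$, and can be spanned by a meniscus, the shift $\delta p_{cc}=p_{\rm sat}-p_{cc}$ obeys the Kelvin equation [1]

$$\delta p_{cc}(\infty)=\frac{\gamma P\cos\theta}{A},\tag{1}$$

where $\gamma$ is the liquid-gas tension and $\theta<\pi/2$ is Young's angle. Malijevský, Parry and Pospíšil [2] showed that in an open slit of width $L$ and finite length $H$ the liquid ends in two pinned menisci, which meet the walls at an edge contact angle $\theta_e>\theta$. They found $\delta p_{cc}=2\gamma\cos\theta_e/L$, with

$$\cos\theta=\cos\theta_e+\frac{L}{2H}\left[\sin\theta_e+\left(\frac\pi2-\theta_e\right)\sec\theta_e\right].\tag{2}$$

Thus $\theta_e-\theta\propto H^{-1}$ for partial wetting and $\theta_e\propto H^{-1/2}$ for complete wetting. They also gave a formula for the circular cylinder. The idea has since been applied to grooves [3], slits with unequal walls [4,5] and open wedges [6], and has recently been corrected for wetting films [7]. In all these geometries the meniscus is known beforehand to be a circular arc or a spherical cap, and the angle is constant along each edge.

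Here we treat pores in which neither simplification is available. We obtain an exact modified Kelvin equation for a general cross-section, and prove that in a long pore no other distribution of liquid pre-empts the transition it describes. We then determine how $\theta_e$ varies along the rim, and find exponents different from those of the slit and the circle.

Several ingredients come from earlier work. Gerhardt [8] studied capillary surfaces with a boundary obstacle, and De Philippis, Fusco and Morini [9] related their regularity at a sharp edge to Signorini's contact problem. The duality we use is Temam's for minimal surfaces [10]. The logarithmic elasticity of a contact line is due to Joanny and de Gennes [11], and our two limiting profiles are those of the Hertz and Winkler models of elastic contact [12]. Pratelli and Saracco [13] gave bounds of order $1/H$ for the related Cheeger problem in a cylinder.

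We first set up the model. The pore is $\Sigma\times(-H/2,H/2)$, cut through a plate with flat faces, where $\Sigma$ is a bounded connected Lipschitz domain with outward normal $\mathbf n$. We write

$$c=\cos\theta,\qquad \kappa=\delta p/\gamma,\qquad \kappa_\infty=cP/A,\qquad \epsilon=\kappa_\infty-\kappa .$$

Unless indicated otherwise, $\int$ and $\oint$ denote integrals over $\Sigma$ and $\partial\Sigma$, and a bar denotes the average over $\Sigma$. In units of $\gamma$, the grand potential relative to the empty pore is

$$\Omega=(\text{liquid-gas area})-c\,(\text{wetted area})+\kappa\,(\text{liquid volume}).\tag{3}$$

A meniscus is described by its depth $u(\mathbf x)$ below the plane of an opening. Its unit normal into the liquid is $\boldsymbol\nu_u=(\mathbf X_u,Z_u)$, with $Z_u=(1+|\nabla u|^2)^{-1/2}$ and $\mathbf X_u=-Z_u\nabla u$.

We assume that the infinite pore has a free meniscus. By this we mean a bounded surface $w$ of finite area whose normal $\boldsymbol\nu_0=(\mathbf X_0,Z_0)$ satisfies

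$$\nabla\cdot\mathbf X_0=\kappa_\infty,\qquad \mathbf X_0\cdot\mathbf n=c\ \text{ on }\partial\Sigma,\qquad Z_0^2\ge Ch ,\tag{4}$$

where $h$ is the distance from the wall and $C$ denotes a positive constant. We normalise $\inf w=0$. The last condition holds when the meniscus is smooth up to the wall, provided that for $\theta=0$ it leaves the wall with non-zero curvature. Existence criteria are given by Finn [14]. The assumption excludes pores whose corners fill before condensation, for which (1) itself fails.

A pore filled with liquid between two mirror-image menisci $u$ has $\Omega=2J_\kappa[u]-\epsilon AH$, where

$$J_\kappa[u]=\int\left(\sqrt{1+|\nabla u|^2}-\kappa u\right)+c\oint u .\tag{5}$$

For $0<\kappa<\kappa_\infty$, let $J(\kappa)$ be the minimum of (5) over $u\ge0$. The constraint need only be imposed on $\partial\Sigma$, because replacing $u$ by $\max(u,0)$ then cannot raise $J_\kappa$.

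Take any field with $|\mathbf X|\le1$ and $\nabla\cdot\mathbf X=\kappa$, and put

$$Z=\sqrt{1-|\mathbf X|^2},\qquad \boldsymbol\nu=(\mathbf X,Z),\qquad q=c-\mathbf X\cdot\mathbf n .$$

On the surface $u$ we have $\tfrac12|\boldsymbol\nu_u-\boldsymbol\nu|^2dS=(\sqrt{1+|\nabla u|^2}+\mathbf X\cdot\nabla u-Z)\,d\mathbf x$. Integration by parts therefore gives, for every $u$,

$$J_\kappa[u]=\int Z+\oint qu+\frac12\int|\boldsymbol\nu_u-\boldsymbol\nu|^2\,dS .\tag{6}$$

In particular $J(\kappa)\ge\int Z$ whenever $q\ge0$. The area integral is convex and continuous in $\nabla u\in L^1$, and the constraint is convex. The Fenchel duality theorem [10] then shows that the bound is attained:

$$J(\kappa)=\max\left\{\int\sqrt{1-|\mathbf X|^2}\ :\ \nabla\cdot\mathbf X=\kappa,\ \ \mathbf X\cdot\mathbf n\le c\right\}.\tag{7}$$

The maximiser is unique by strict concavity. By (6), it is the horizontal part of the normal to the equilibrium meniscus, and $qu=0$ on $\partial\Sigma$. The local edge contact angle is thus given by $\cos\theta_e=\mathbf X\cdot\mathbf n$. It satisfies $\theta_e\ge\theta$, with equality wherever the contact line is off the rim. We may regard $q=\cos\theta-\cos\theta_e$ as the reaction of the rim. Its total is the load $f=\oint q=\epsilon A$.

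Applying (6) to $\mathbf X_0$ at $\kappa=\kappa_\infty$ gives a second useful identity,

$$J_\kappa[u]=A\bar Z_0+\epsilon\int u+D[u],\qquad D[u]=\frac12\int|\boldsymbol\nu_u-\boldsymbol\nu_0|^2\,dS .\tag{8}$$

Throughout, we admit all interfaces of finite area, with boundary values understood as in [15,16]. The surface terms in (3) and (5) are, up to constants, convex combinations of the boundary area of the gas region inside the pore and its full boundary area. They are therefore lower semicontinuous, and minimisers exist, with (8) supplying the necessary bound on $\int u$.

The minimiser of (5) obeys $u\le w$. Indeed, $J_\kappa[\min(u,w)]+J_\kappa[\max(u,w)]\le J_\kappa[u]+J_\kappa[w]$, and (8) then gives $J_\kappa[\min(u,w)]\le J_\kappa[u]-\epsilon\int(u-w)_+$. The two menisci therefore do not touch if $H>2\sup w$.

Equating the grand potentials of the filled and empty pores gives $\epsilon AH=2J(\kappa)$, that is,

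$$\delta p_{cc}(H)=\gamma\left(\frac{P\cos\theta}{A}-\frac{2\bar Z}{H}\right),\tag{9}$$

where $\bar Z$ belongs to the maximiser of (7) at the same pressure. Let $\langle\cdot\rangle$ denote the average along the rim. Since $\kappa A=\oint\cos\theta_e$, an equivalent form is

$$\delta p_{cc}(H)=\frac{\gamma P\langle\cos\theta_e\rangle}{A},\qquad \cos\theta=\langle\cos\theta_e\rangle+\frac{2A}{PH}\,\bar Z .\tag{10}$$

These equations are our first main result. Their root is unique. As a function of $\epsilon$, $J$ has slope at most $\int w$, so $\epsilon AH-2J$ is strictly increasing. This difference is negative at $\epsilon=0$, and it is non-negative at $\epsilon=2/H$ because $J\le J_\kappa[0]=A$.

So far only two states have been compared. We now prove that there is a length $H_0(\Sigma,\theta)$ such that, for $H>H_0$, the global minimum of (3) jumps from the empty to the filled state at (9).

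Removing liquid outside the plate cannot raise $\Omega$, since its free surface is at least as large as its base. Steiner symmetrisation along the axis cannot raise $\Omega$ either [15]. It is therefore enough to consider liquid occupying $|z|<v(\mathbf x)$, with $0\le v\le H/2$, for which

$$\frac\Omega2=\int_{\{v>0\}}\sqrt{1+|\nabla v|^2}+\kappa\int v-c\oint v .\tag{11}$$

Let $B_z=\{v>z\}$ be the liquid section at height $z$, and let $g(z)=A-|B_z|$. For any $B\subset\Sigma$ with outward normal $\mathbf n_B$, the divergence theorem gives the relation familiar from Concus–Finn theory [14],

$$\psi(B)\equiv|\partial B\cap\Sigma|-c\,|\partial B\cap\partial\Sigma|+\kappa_\infty|B|=\int_{\partial B\cap\Sigma}(1+\mathbf X_0\cdot\mathbf n_B).\tag{12}$$

The last integrand is at least $Z_0^2/2\ge Ch/2$. On a bounded Lipschitz domain the weighted Poincaré inequality $\int|F-\bar F|\le C\int h|\nabla F|$ holds [17], and we apply it to the indicator function of $B$. In addition, writing $\psi$ in terms of $\Sigma\setminus B$ and using the isoperimetric inequality gives $\psi\ge2c\sqrt{\pi g}-\kappa_\infty g$. Together these yield

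$$\psi\ge C_1\min(|B|,g),\qquad \psi\ge C_2\sqrt g\quad\text{if }g\le A/2,\tag{13}$$

with $C_2=2c\sqrt\pi/(1+\kappa_\infty/C_1)$.

The square root in (11) is bounded below both by $|\nabla v|$ and by $Z_0+\mathbf X_0\cdot\nabla v$. The coarea formula and integration by parts give, respectively,

$$\frac\Omega2\ge\int_0^{H/2}\big[\psi(B_z)-\epsilon|B_z|\big]dz,\qquad \frac\Omega2\ge\int_{B_0}Z_0-\epsilon\int_0^{H/2}|B_z|\,dz .\tag{14}$$

For $\epsilon\le0$ the first bound shows that the empty pore is optimal.

Now let $0<\epsilon<C_1/2$, and suppose that a non-empty state is a global minimiser, so that $\Omega\le0$. Let $z_1$ be the supremum of the heights at which $|B_z|>A/2$. There must be such heights with $z_1>0$, since otherwise (13) and the first bound give $\Omega>0$. Averaging the two bounds in (14) gives $\Omega/2\ge C_3/2-\epsilon Az_1$, where $C_3>0$ is the least integral of $Z_0$ over a set of area $A/2$. Hence

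$$z_1\ge C_3/(2\epsilon A).$$

Next compare $v$ with $\max(v,z)$, for $z<z_1$. This replacement creates at most an area $g(z)$ of horizontal interface and saves at least $\int_0^z(\psi+\epsilon g)\,dz'$. Minimality and (13) imply

$$g(z)\ge C_2\int_0^z\sqrt{g}\,dz' .$$

If $g(z)>0$ for all $z>0$, this inequality integrates to $g(z)\ge C_2^2z^2/4$, whence $z_1\le\sqrt{2A}/C_2$. The two estimates of $z_1$ are incompatible when

$$\epsilon<\epsilon_0\equiv\min\{\kappa_\infty,\ C_1/2,\ C_2C_3/(2A)^{3/2}\}.$$

So $g$ vanishes at some positive height. The liquid then fills the whole cross-section, and $\Omega=2J_\kappa[H/2-v]-\epsilon AH$.

It follows that $\min\Omega=\min\{0,\,2J(\kappa)-\epsilon AH\}$ for $0<\epsilon<\epsilon_0$. The root of (9) has $\epsilon\le2/H$, so the claim holds with $H_0=\max(2\sup w,\,2/\epsilon_0)$.

For long pores the condensation pressure can be read off from the free meniscus alone. Define the energy gained by deforming it against the rim,

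$$\Delta=J_\kappa[w]-J(\kappa)=A\bar Z_0+\epsilon\int w-J(\kappa).$$

Clearly $\Delta\ge0$, while (8) gives $J\ge A\bar Z_0$ and $\Delta\le\epsilon\int(w-u)$. As $\epsilon\to0$, any limit of the minimisers $u$ has $D=0$ and so equals $w$ plus a constant. The constant is zero because $0\le u\le w$ and $\inf w=0$. Thus $\Delta=o(\epsilon)$, and at condensation

$$\frac{2\bar Z_0}{H}\ \le\ \kappa_\infty-\kappa_{cc}=\frac{2\bar Z_0-2\Delta/A}{H-2\bar w}\ \le\ \frac{2\bar Z_0}{H-2\bar w}.\tag{15}$$

The upper bound is exact up to $o(H^{-2})$.

Three examples can be evaluated directly. For a slit, taken per unit length, $X=\kappa x$ and $2A/P=L$. Averaging $\sqrt{1-\kappa^2x^2}$ over $|x|<L/2$ turns (10) into (2).

For a circle of radius $R$, the field $\mathbf X=\kappa\mathbf x/2$ and the spherical cap attached to the whole rim make the last two terms of (6) vanish. Then $\delta p_{cc}=2\gamma\cos\theta_e/R$, with

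$$\cos\theta=\cos\theta_e+\frac{2R}{3H}\,\frac{1+\sin\theta_e+\sin^2\theta_e}{1+\sin\theta_e}.\tag{16}$$

For complete wetting this gives $\theta_e\simeq\sqrt{4R/3H}$. Equation (7) in the arXiv version of [2] instead solves $\cos\theta=\cos\theta_e+(2R/H)\sin\theta_e$, which has the wall value of $Z$ in place of its average. At $\theta=0$ that formula gives $\theta_e\simeq4R/H$ and a pressure correction of order $H^{-2}$, whereas (15) requires $\kappa_\infty-\kappa_{cc}\ge4/(3H)$.

For a regular polygon with $K$ sides and inradius $r$, the free meniscus has $\mathbf X_0=c\mathbf x/r$ when $\theta>\pi/K$. The coefficients in (15) are

$$\bar Z_0=\frac{2\cot(\pi/K)}{3c^2}\int_0^{\pi/K}\left[1-(1-c^2\sec^2\omega)^{3/2}\right]d\omega,\qquad \bar w=\frac rc\left[\bar Z_0-\sqrt{1-c^2\sec^2(\pi/K)}\right].\tag{17}$$

We turn now to the edge contact angle itself. In the slit and the circle the free contact line is level, so the whole rim shares the load. For $\theta>0$, Serrin's theorem [18] shows that the circle is the only smooth bounded cross-section with this property. In any other smooth pore, some parts of the contact line reach the rim first.

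From here on we assume that $\partial\Sigma$ is smooth and that the free meniscus is smooth up to its contact line. With $s$ the arc length on $\partial\Sigma$, we suppose that $w$ vanishes at $N$ points $s_j$, near which

$$w=\tfrac12b(s-s_j)^2+O(|s-s_j|^3),\qquad b>0 .$$

If $N>1$, we take these points to be equivalent under symmetries of $\Sigma$. At condensation the load is $f=2A\bar Z_0/H+O(H^{-2})$.

The profiles below hold as local averages. Precisely, the integral of $\cos\theta-\cos\theta_e$ over any interval of the scaled variable $(s-s_j)/a$, where $a$ is the half-length of the arcs, has the stated value up to $o(f)$. Its integral over the rim outside the arcs is $o(f)$.

For partial wetting we shall show that, on the arcs $|s-s_j|<a$,

$$\cos\theta-\cos\theta_e\simeq b\sin^2\theta\,\sqrt{a^2-(s-s_j)^2},\qquad a\simeq\frac{2}{\sin\theta}\sqrt{\frac{A\bar Z_0}{\pi NbH}} .\tag{18}$$

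This profile has a peak $\theta_e-\theta\simeq(4bA\bar Z_0/\pi NH)^{1/2}$. The corresponding Kelvin equation is

$$\frac{\delta p_{cc}}{\gamma}=\frac{P\cos\theta}{A}-\frac{2\bar Z_0}{H-2\bar w}+\frac{2A\bar Z_0^2}{\pi N\sin^2\theta}\,\frac{\ln H}{H^3}+O(H^{-3}).\tag{19}$$

The proof consists of finding a surface and a field for which the last two terms of (6) are negligible. The Hessian of the area integrand at $\nabla w$ is $\mathsf M=Z_0(\mathsf I-\mathbf X_0\mathbf X_0^T)$. It is smooth and positive definite, with $\sqrt{\det\mathsf M}=Z_0^2$, which equals $\mu\equiv\sin^2\theta$ at each $s_j$.

Let $q_*$ be the semi-elliptical profile in (18), extended by zero, with $a$ fixed by $\oint q_*=N\pi\mu ba^2/2=f$. Let $\phi$ solve

$$\nabla\cdot(\mathsf M\nabla\phi)=\epsilon,\qquad \mathbf n\cdot\mathsf M\nabla\phi=q_*,\qquad \int\phi=0 .\tag{20}$$

We use two standard facts about this linear problem [19]. The Schauder estimate bounds $\max|\nabla\phi|$ by a constant times the $C^{1/2}$ norm of the data, which is $O(a^{1/2})$. The boundary Green function is $-\ln|s-s'|/[\pi Z_0^2(s')]$ plus a continuous function.

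Put $\xi=(s-s_j)/a$. The potential

$$U(\xi)=\frac2\pi\int_{-1}^1\sqrt{1-y^2}\,\ln|\xi-y|\,dy$$

equals $\xi^2-\frac12-\ln2$ for $|\xi|\le1$, and is smaller than this for $|\xi|>1$. For bounded $\xi$ we therefore have

$$w+\phi=t+\frac{ba^2}{2}\left[\xi^2-\tfrac12-\ln2-U(\xi)\right]+o(f),\qquad t=\frac{f\ln(1/a)}{\pi N\mu}+O(f).\tag{21}$$

By symmetry, the constant $t$ is the same on every arc. For large $|\xi|$, measured from the nearest $s_j$, $w$ exceeds a multiple of $a^2\xi^2$, while $\phi-t\ge-Ca^2\ln|\xi|$. Hence $u_*=w+\phi-t+o(f)$, with a suitable constant as the last term, is non-negative on $\partial\Sigma$ and is $o(f)$ on the arcs. The field $\mathbf X_*=\mathbf X_0-\mathsf M\nabla\phi$ is admissible in (7) for small $a$, and its rim reaction is $q_*$.

From (20) and (21),

$$Q\equiv\int\nabla\phi\cdot\mathsf M\nabla\phi=\oint q_*\phi=ft+O(f^2).$$

With the bound on $\max|\nabla\phi|$, this shows that $\int|\nabla\phi|^3$ and $\int|\nabla\phi|^4$ are $o(f^2)$. Since $\boldsymbol\nu_{u_*}-\boldsymbol\nu_*=O(|\nabla\phi|^2)$, the identity (6) gives $J_\kappa[u_*]-\int Z_*=o(f^2)$. The true value $J(\kappa)$ lies between these two quantities. Inserting $D[u_*]=Q/2+o(f^2)$ in (8), we obtain

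$$\Delta=ft-\frac Q2+o(f^2)=\frac{f^2\ln(1/f)}{4\pi N\mu}+O(f^2).\tag{22}$$

Substitution in (15) proves (19).

To identify the true reaction $q$, apply (6) to $u_*$ and the true maximiser $\mathbf X$. Both remainders are non-negative and their sum is $o(f^2)$, so $\|\mathbf X-\mathbf X_*\|_{L^2}=o(f)$. The difference $\mathbf X-\mathbf X_*$ is divergence free. For any smooth, compactly supported function $G$ of $(\mathbf x-\mathbf x(s_j))/a$, we therefore have

$$\oint(q_*-q)G=\int(\mathbf X-\mathbf X_*)\cdot\nabla G=o(f),$$

because $\|\nabla G\|_{L^2}$ is bounded independently of $a$ in two dimensions. Since $q\ge0$ and $\oint q=\oint q_*$, this proves (18).

For complete wetting the stiffness $\mu$ vanishes and the exponents change. Let $k(s)$ be the curvature of $\partial\Sigma$, and put $m=\kappa_\infty-k(s_j)$. We shall show that, on the arcs,

$$\theta_e\simeq\frac{mb}{2}\left[a^2-(s-s_j)^2\right],\qquad a\simeq\left(\frac{15A\bar Z_0}{Nm^2b^2H}\right)^{1/5}.\tag{23}$$

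The peak angle is thus proportional to $H^{-2/5}$. The Kelvin equation becomes

$$\frac{\delta p_{cc}}{\gamma}=\frac PA-\frac{2\bar Z_0}{H-2\bar w}+\frac{10\,b\bar Z_0}{7}\left(\frac{15A\bar Z_0}{Nm^2b^2}\right)^{2/5}H^{-12/5}+o(H^{-12/5}).\tag{24}$$

Near the wall we use the coordinates $(s,h)$, with area element $(1-kh)\,ds\,dh$. A smooth meniscus that leaves the wall tangentially with non-zero curvature has the form $w=\hat w(s,\sqrt h)$, with $\hat w(s,y)$ smooth and $\hat w_y>0$. At $s_j$ its curvature along the rim is $k(s_j)$. Its axial curvature there is consequently $m>0$, and $\hat w_y(s_j,0)=\sqrt{2/m}$. It follows that $Z_0^2$ is comparable to $h$ and that $\mathbf X_0\cdot\mathbf n=1-O(h)$. In the boxes $|s-s_j|\le a$, $h\le2a^2$ we have $Z_0^2=2mh[1+O(a)]$.

Define

$$t=\tfrac12ba^2,\qquad \rho_*=\tfrac12b\,[a^2-(s-s_j)^2]_+,\qquad q_*=\tfrac12m^2\rho_*^2,$$

and fix $a$ by $\oint q_*=\frac2{15}Nm^2b^2a^5=f$. Then $q_*=O(a^4)$ and $\epsilon=O(a^5)$.

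We first bound $\Delta$ from above, using a field $\mathbf X_*=\mathbf X_0-\mathbf Y$. In a thin collar $h<h_0$ of fixed width, take

$$\mathbf Y=\frac{q_*(s)-\epsilon\,(h-kh^2/2)}{1-kh}\;\mathbf n(s),$$

which has divergence $\epsilon$ and normal component $q_*$ at the wall. In the rest of $\Sigma$, let $\mathbf Y$ be the gradient field with divergence $\epsilon$ and matching normal component. There $\max|\mathbf Y|\to0$ by the Schauder estimate, and $\int|\mathbf Y|^2=O(\oint q_*^2+\epsilon^2)=O(a^9)$. In the collar,

$$Z_*^2-Z_0^2=2q_*[1+O(h+q_*)]+O(\epsilon h).$$

So $Z_*^2$ is comparable to $h+q_*$, and $\mathbf X_*$ is admissible. Equations (6) and (7), with $u=w$, give

$$\Delta\le\oint q_*w+\int\frac{|\mathbf Y|^2+(Z_*-Z_0)^2}{2Z_0}.\tag{25}$$

The term in $|\mathbf Y|^2$ and the region $h>h_0$ contribute $O(a^9)$. In the collar, $|Z_*-Z_0|\le Cq_*/\sqrt{h+q_*}+C\epsilon\sqrt h$, so the part outside the boxes contributes $O(a^8)$. Inside the boxes the $h$ integral is, to leading order,

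$$\int_0^\infty\frac{(\sqrt{2mh+2q_*}-\sqrt{2mh})^2}{2\sqrt{2mh}}\,dh=\frac{(2q_*)^{3/2}}{3m}=\frac{m^2\rho_*^3}{3}.$$

Since $w=t-\rho_*+O(a^3)$ on the arcs, we obtain

$$\Delta\le ft-\frac{m^2}{6}\oint\rho_*^3+o(a^7)=\frac57ft+o(a^7).\tag{26}$$

For the opposite bound we raise the free meniscus by $t$ and shift it sideways near the wall until it meets the rim. Let $\rho\ge0$ be supported on the arcs, with $\rho=O(a^2)$ and $\rho'=O(a)$, and put $\eta=m\rho^2/2$. Choose a smooth cutoff $\chi$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Define

$$u_\rho=w(s,\tilde h)-t,\qquad \tilde h=h+\eta(s)\chi(h/a^2).\tag{27}$$

On the wall, $u_\rho=w+\rho-t+O(a^3)$. Outside the boxes, $u_\rho=w-t$.

In the frame formed by $\mathbf n$, the tangent to the rim and the axis, the normal to a surface $u$ is parallel to $(1,-T,V)$, where $V=1/u_h$ and $T=Vu_s/(1-kh)$. In the boxes, $V$ and $\hat w_s$ are $O(a)$, $\eta'=O(a^3)$ and $\eta/a^2=O(a^2)$. Differentiating (27) gives

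$$|\boldsymbol\nu_{u_\rho}-\boldsymbol\nu_0|=\sqrt{2m}\,\big(\sqrt{\tilde h}-\sqrt h\big)[1+O(a)]+O(a^3),\qquad dS=\frac{[1+O(a)]\,ds\,dh}{\sqrt{2m\tilde h}} .$$

The modified part of the surface has area $O(a^2)$. The $O(a^3)$ term therefore has $L^2$ norm $O(a^4)$, compared with $O(a^{7/2})$ for the leading term. The cutoff changes $D$ by $O(a^8)$. Using $\int_0^\infty(\sqrt{1+y}-\sqrt y)^2(1+y)^{-1/2}dy=2/3$, we find

$$D[u_\rho]=\tfrac13\sqrt{2m}\oint\eta^{3/2}+o(a^7).$$

The sideways shift changes $\epsilon\int u$ by only $O(a^{10})$, so (8) gives

$$J_\kappa[u_\rho]=J_\kappa[w]-ft+\frac{m^2}{6}\oint\rho^3+o(a^7).\tag{28}$$

For $\rho=\rho_*$, adding a constant of order $a^3$ makes $u_\rho$ non-negative on the wall, at a cost $O(a^8)$. Hence (26) is an equality, and substitution in (15) proves (24).

To find the true reaction, take $\rho=\rho_*+\lambda a^2G((s-s_j)/a)$, where $G$ is smooth with compact support in $(-1,1)$ and $|\lambda|$ is small. Equation (6) with the true maximiser gives $J_\kappa[u_\rho]-J(\kappa)\ge\oint qu_\rho$. On the wall, $u_\rho\ge\lambda a^2G-O(a^3)$. Together with (28), this yields

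$$\lambda a^2\oint qG\le\lambda a^2\oint q_*G+O(\lambda^2a^7)+o(a^7).$$

Divide by $|\lambda|a^7$, let $a\to0$, and then let $\lambda\to0$ from either side. The result is $\oint(q-q_*)G=o(f)$. As before, $q\ge0$ and $\oint q=\oint q_*$ then give convergence on every scaled interval. Since $1-\cos\theta_e\simeq\theta_e^2/2$, this proves (23).

The hypotheses are met by arbitrarily small distortions of a circle, $r=R(1+e\cos N\omega)$ with $N\ge2$ and $e>0$. To first order in $e$, $\kappa_\infty$ is unchanged. The spherical meniscus can be deformed at fixed mean curvature by a normal displacement proportional to $(N+\cos\alpha)\tan^N(\alpha/2)\cos N\omega$. Here $\alpha$ is the polar angle on the sphere, equal to $\pi/2-\theta$ at the wall.

The change of depth $\delta w$ is this displacement divided by $\cos\alpha$. Young's condition on the displaced wall requires $\partial_\alpha\delta w=eR\cos N\omega/\sin^2\theta$, and the contact line moves to depth $\delta w-eR\cot\theta\cos N\omega$. Hence

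$$w|_{\partial\Sigma}=eR\,\frac{(N^2-1)\cos\theta}{N(1+N\sin\theta)}\,(1-\cos N\omega)+O(e^2),\qquad b\simeq\frac{eN(N^2-1)\cos\theta}{R(1+N\sin\theta)}.\tag{29}$$

For $\theta>0$ the implicit function theorem shows that the remainder is smooth, so there are $N$ equivalent non-degenerate highest points. For $\theta=0$ we apply the same theorem to a cap slightly larger than a hemisphere, with this mode as Dirichlet data. It gives smooth surfaces of constant mean curvature whose silhouettes are cross-sections of the stated form up to $O(e^2)$, and whose contact lines again obey (29).

For example, a slightly elliptical pore ($N=2$) with completely wet walls has a peak angle $\frac12(6e)^{1/5}(5\pi R/H)^{2/5}$, to leading order in $e$. The circle has the uniform angle $\sqrt{4R/3H}$. The arcs become short once $H\gg R/e$ for partial wetting, and once $H\gg R/e^2$ for complete wetting. The limits $e\to0$ and $H\to\infty$ therefore do not commute.

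To summarise, Eqs. (9) and (10) give the exact macroscopic condensation pressure of any sufficiently long open pore that admits a free meniscus. Its expansion through order $H^{-2}$ depends on the meniscus only through the two averages $\bar Z_0$ and $\bar w$. When the free contact line has isolated non-degenerate highest points, the pinning force concentrates on shrinking arcs. The edge contact angle there approaches Young's angle more slowly than in a slit or a circular pore, according to (18) and (23).

The profiles have been established as local averages, not pointwise. We have not treated short pores or pores whose corners fill before condensation. Nor have we included wetting films or line tension, which matter at molecular widths [7], or made any numerical comparison. Imaging the meniscus at the mouth of a capillary of elliptical section would offer a direct test of the predicted profiles.

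**References**

[1] W. Thomson, Phil. Mag. **42**, 448 (1871).

[2] A. Malijevský, A. O. Parry, and M. Pospíšil, Phys. Rev. E **96**, 020801(R) (2017); arXiv:1708.06281.

[3] A. Malijevský and A. O. Parry, Phys. Rev. Lett. **120**, 135701 (2018).

[4] A. Malijevský and A. O. Parry, Phys. Rev. Lett. **127**, 115703 (2021); Phys. Rev. E **104**, 044801 (2021).

[5] *Capillary condensation between parallel walls of unequal length*, arXiv:2512.14192.

[6] *Capillary condensation between non-parallel walls*, arXiv:2405.12539; J. Janek, M. Magočiová, and A. Malijevský, arXiv:2611.08051.

[7] A. Malijevský, *Derjaguin-corrected Kelvin equation for finite open slits*, arXiv:2610.16367.

[8] C. Gerhardt, Pacific J. Math. **88**, 285 (1980).

[9] G. De Philippis, N. Fusco, and M. Morini, *Regularity of capillarity droplets with obstacle*, arXiv:2205.15272.

[10] I. Ekeland and R. Temam, *Convex Analysis and Variational Problems* (North-Holland, 1976), Chaps. III and V.

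[11] J. F. Joanny and P. G. de Gennes, J. Chem. Phys. **81**, 552 (1984).

[12] K. L. Johnson, *Contact Mechanics* (Cambridge University Press, 1985), Chap. 4.

[13] A. Pratelli and G. Saracco, *Cylindrical estimates for the Cheeger constant and applications*, arXiv:2402.09864.

[14] R. Finn, *Equilibrium Capillary Surfaces* (Springer, 1986), Chap. 6.

[15] F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems* (Cambridge University Press, 2012).

[16] G. Anzellotti, Ann. Mat. Pura Appl. **135**, 293 (1983).

[17] H. P. Boas and E. J. Straube, Proc. Amer. Math. Soc. **103**, 172 (1988); I. Drelichman and R. G. Durán, arXiv:0711.3399.

[18] J. Serrin, Arch. Rational Mech. Anal. **43**, 304 (1971).

[19] G. M. Lieberman, *Oblique Derivative Problems for Elliptic Equations* (World Scientific, 2013); M. E. Taylor, *Partial Differential Equations II* (Springer, 1996), Chap. 7.
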